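\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}

\baselineskip=15pt

\title{The prime form and the Prym projective structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{14H10, 14H40, 14K25, 53B10}

\keywords{Prym variety, prime form, theta function, projective structure}

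\begin{abstract}
Biswas, Ghigi and Vai attached a projective structure to each \'etale double cover of a curve, and showed that its $\debar$--derivative is a Fubini--Study form pulled back by theta constants. We give a short proof of this theorem. One explicit quotient of prime forms turns the second order theta functions of the Prym variety into bidifferentials, and the derivative is then read off from the quadratic term of a cosine series. We also recover the dependence of the structure on the cover, using neither the Schottky--Jung identities nor a degeneration.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{projective structure} on a compact Riemann surface is a maximal holomorphic atlas whose coordinate changes are M\"obius transformations. Two such structures differ by a quadratic differential. Hence a rule selecting one on every curve, smoothly in moduli, has a $\debar$--derivative, which is a $(1,1)$--form on the moduli space. Up to constants, this is the Weil--Petersson form for the uniformization structure \cite{ZT}, the pullback of the Siegel form for the Hodge theoretic structure \cite{BCFP}, and the pullback of a Fubini--Study form for the structure defined by theta functions \cite{BGV1,BV}.

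The last two structures have Prym analogues, introduced in \cite{BCFG} and \cite{BGV2} respectively. We are concerned with the second. Let $\tC\to C$ be a connected \'etale double cover, with involution $\sigma$, of a compact Riemann surface of genus $g\geq 2$. Let $(P,\Xi)$ be its Prym variety, and set
$$\phi\ :\ \tC\times\tC\ \lra\ P,\qquad (x,y)\ \longmapsto\ \OO_{\tC}(x-\sigma x-y+\sigma y).$$
If $\Delta$ denotes the diagonal and $\Sigma$ the graph of $\sigma$, then
\begin{equation}\label{iso}
\phi^*\OO_P(2\Xi)\ \cong\ K_{\tC\times\tC}(2\Delta-2\Sigma).
\end{equation}
Let $\mathscr L\subset H^0(P,2\Xi)$ be the line orthogonal to the sections vanishing at $0$. By \eqref{iso} a generator of $\mathscr L$ pulls back to a bidifferential with a double pole on $\Delta$. After normalization it defines a $\sigma$--invariant projective structure on $\tC$, that is, a projective structure $\beta^P$ on $C$. Letting the cover vary in its moduli space $R_g$, one has the main theorem of Biswas, Ghigi and Vai.

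\begin{theorem}[{\cite[Theorem 1.3]{BGV2}}]\label{main}
For every $g\geq 2$ the identity
$$\debar\beta^P\ =\ 8\pi\,P_g^*\,\Theta_{g-1}^*\,\omega_{FS}$$
holds on $R_g$. Here $P_g:R_g\to A_{g-1}$ is the Prym map, $\Theta_{g-1}$ is the map to $\mathbb P^{2^{g-1}-1}$ given by the second order theta constants, and $\omega_{FS}=\frac{\sqrt{-1}}{2}\partial\debar\log\sum|X_u|^2$ is the Fubini--Study form.
\end{theorem}

In \cite{BGV2} the isomorphism \eqref{iso} is obtained abstractly, from Jacobi inversion for Prym varieties and the see-saw theorem, which is applied once more in families. The restriction of a pulled back section to $3\Delta$ then has to be found indirectly. This step, which the authors single out as the hardest, uses results of Izadi \cite{Iz}, a diagram chase on infinitesimal neighbourhoods of the diagonal, and a comparison with an auxiliary section.

All of this can be bypassed by writing the isomorphism down. It is multiplication by
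$$\Omega(x,y)\ =\ \frac{E(x,\sigma y)\,E(\sigma x,y)}{E(x,\sigma x)\,E(\sigma y,y)}\cdot\frac{1}{E(x,y)^2},$$
where $E$ is the prime form of $\tC$. The proof is a single computation of multipliers (Proposition \ref{kernel}). The kernel $\Omega$ is holomorphic in moduli, and near the diagonal it defines a projective structure $\beta^0$. A second order theta function is a cosine series, and the expansion $\cos z=1-z^2/2+\cdots$, together with Rauch's formula, gives
$$\beta^P\ =\ \beta^0-4\pi\sqrt{-1}\ \partial\log\sum_u|\theta_u(\tau;0)|^2 ,$$
where $\tau$ is the period matrix of $P$. Applying $\debar$ proves the theorem.

The same computation shortens the application made in \cite{BGV2}, namely that $\beta^P$ depends on the cover and not only on $C$. The original argument goes through the Schottky--Jung identities and a degeneration to curves of compact type. Here it reduces to counting Weierstrass points on a smooth hyperelliptic curve (Corollary \ref{depend}).

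We use only classical facts, which are stated below, and no result of \cite{BGV2}. Several ideas, however, are borrowed. The quotient $\Omega$ is the combination of prime forms in Fay's addition formula \cite[Chapter II]{Fa}, specialized to the divisor $x+\sigma y-y-\sigma x$. Expanding such expressions on the diagonal to get projective structures is also a technique of that chapter. For nonhyperelliptic $C$, an equivalent form of \eqref{iso} is already in \cite[Section 2]{Iz}. The generator of $\mathscr L$ is taken from \cite{BGV1}. Lemma \ref{rauch} is Rauch's formula with its classical proof (cf.\ \cite{Ah}). The idea of combining it with the heat equation comes from \cite{BV,BGV2}; in our version the heat equation appears as termwise differentiation.

The plan is the following. Section \ref{sec2} constructs $\Omega$, $\beta^P$ and $\beta^0$ for a fixed cover. Section \ref{sec3} lets the cover vary. Theorem \ref{main} is proved in Section \ref{sec4}, and the application in Section \ref{sec5}.

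\section{The Prym projective structure}\label{sec2}

In \ref{ss:proj} and \ref{ss:prym} we fix conventions and collect standard facts. The kernel $\Omega$ is studied in \ref{ss:prime}. Throughout, $n:=g-1$, $\ee(z):=\exp(2\pi\sqrt{-1}\,z)$, and $v\cdot w:=\sum v_jw_j$.

\subsection{Preliminaries on bidifferentials}\label{ss:proj}

A \emph{bidifferential} on a Riemann surface $S$ is a meromorphic section of $K_S\boxtimes K_S\cong K_{S\times S}$. We call it \emph{normalized} if, in a local coordinate near the diagonal, it has the form
\begin{equation}\label{normalized}
B\ =\ \Big(\frac{1}{(x-y)^2}+q(x)+O(x-y)\Big)\,dx\,dy
\end{equation}
with $q$ holomorphic. For compact $S$, projective structures correspond canonically to the sections of $K_{S\times S}(2\Delta)\vert_{3\Delta}$ that are locally of this form \cite[Theorem 3.2]{BR}. So a normalized $B$, even one defined only near the diagonal, gives a projective structure $[B]$, which is recorded by the coefficient $q$. The difference of two structures is the quadratic differential $(q_1-q_2)\,dx^2$. This is the normalization in which Theorem \ref{main} is stated.

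Projective structures and quadratic differentials on $C$ will be identified with the $\sigma$--invariant ones on $\tC$.

\subsection{Preliminaries on Prym varieties and theta functions}\label{ss:prym}

The following description is classical; see \cite{FR} or \cite[Chapter IV]{Fa}. There is a symplectic basis $\{a_j,b_j\}_{-n\leq j\leq n}$ of $H_1(\tC,\Z)$ with $\sigma_*a_j=a_{-j}$ and $\sigma_*b_j=b_{-j}$. Let $\omega=(\omega_j)$ be the holomorphic forms with $\int_{a_i}\omega_j=\delta_{ij}$, and put $\Pi_{ij}:=\int_{b_i}\omega_j$. Then $\sigma^*\omega_j=\omega_{-j}$ and $\Pi_{-i,-j}=\Pi_{ij}$. For $1\leq i,j\leq n$ set
$$\gamma_j\ :=\ \omega_j-\omega_{-j},\qquad \tau_{ij}\ :=\ \int_{b_i}\gamma_j .$$
For $k\in\Z^n$ the form $k\cdot\gamma$ is anti-invariant, so its periods are
\begin{equation}\label{periods}
\int_{a_{\pm i}}k\cdot\gamma\,=\,\pm k_i,\qquad \int_{b_{\pm i}}k\cdot\gamma\,=\,\pm(\tau k)_i,\qquad \int_{a_0}k\cdot\gamma\,=\,\int_{b_0}k\cdot\gamma\,=\,0 .
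\end{equation}
The matrix $\tau$ lies in the Siegel space $\mathbb H_n$, and $P=\C^n/(\Z^n+\tau\Z^n)$. In this model $\Xi$ is the divisor of Riemann's theta function, and $\phi(x,y)=\int_y^x\gamma$.

Next we recall the second order theta functions; see \cite[Chapter II]{Ig}. The bundle $\OO_P(2\Xi)$ is given by the transformation law
\begin{equation}\label{law}
f(t+l+\tau k)\ =\ \ee(-k\cdot\tau k-2k\cdot t)\,f(t),\qquad l,k\in\Z^n .
\end{equation}
Its global sections are even and have no common zero. A basis is
\begin{equation}\label{cosine}
\theta_u(\tau;t)\ =\ \sum_{k\in u+2\Z^n}\ee\big(\tfrac14\,k\cdot\tau k\big)\cos(2\pi\,k\cdot t),\qquad u\in\Z^n/2\Z^n .
\end{equation}
The bundle has a Hermitian metric with translation invariant curvature, unique up to a constant. With $Y:=\Im\tau$, the corresponding $L^2$ norm for the Haar probability measure is
$$\|f\|^2\ =\ \int_{[0,1]^{2n}}|f(t_1+\tau t_2)|^2\,e^{-4\pi\,t_2\cdot Yt_2}\,dt_1\,dt_2 ,$$
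and $\langle\theta_u,\theta_v\rangle=\delta_{uv}\det(4Y)^{-1/2}$ by Parseval's identity and a Gaussian integral. Put
\begin{equation}\label{defs}
X_u\ :=\ \theta_u(\tau;0),\qquad N\ :=\ \sum_u|X_u|^2\ >\ 0,\qquad s\ :=\ \sum_u\overline{X_u}\,\theta_u .
\end{equation}
By definition, $\Theta_{g-1}(\tau)=[X_u]_u$. For every $f\in H^0(P,2\Xi)$ we have
\begin{equation}\label{reproduce}
\langle f,s\rangle\ =\ \det(4Y)^{-1/2}\,f(0).
\end{equation}
Hence $s$ spans $\mathscr L$. Note that $s(0)=N$.

\subsection{The prime form and the pullback map}\label{ss:prime}

Let $U$ be the universal cover of $\tC$, and let $x\mapsto x'$ be a lift of $\sigma$ to $U$. Bold letters denote images under the Abel map: $\bx=\int^x\omega$ and $\bx'=\int^{x'}\omega$, with a fixed base point.

We need the following facts from \cite[Chapter II]{Fa} or \cite[Chapter IIIb, \S1]{Mu}. There is a theta function $\vartheta$ for $\Pi$, with odd half-integer characteristic, such that $\zeta:=\nabla\vartheta(0)\cdot\omega\neq0$. It satisfies
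\begin{equation}\label{quasi}
\vartheta(w+l+\Pi m)\ =\ \chi(l,m)\ \ee\big(-\tfrac12\,m\cdot\Pi m-m\cdot w\big)\,\vartheta(w)
\end{equation}
for $l,m\in\Z^{2n+1}$, where $\chi$ is a homomorphism to $\{\pm1\}$. The form $\zeta$ has a square root on $U$, and the \emph{prime form} is
$$E(x,y)\ :=\ \frac{\vartheta(\bx-\yy)}{\sqrt{\zeta(x)}\sqrt{\zeta(y)}} .$$
It is holomorphic and antisymmetric on $U\times U$, its divisor is the inverse image of $\Delta$, and $E^{-2}$ is a normalized bidifferential.

Define a bidifferential on $U$ by
\begin{equation}\label{Omega}
\begin{split}
\Omega(x,y)\ &:=\ \frac{E(x,y')\,E(x',y)}{E(x,x')\,E(y',y)}\cdot\frac{1}{E(x,y)^2}\\
&\phantom{:}=\ \frac{\vartheta(\bx-\yy')\,\vartheta(\bx'-\yy)}{\vartheta(\bx-\bx')\,\vartheta(\yy'-\yy)}\cdot\frac{\zeta(x)\,\zeta(y)}{\vartheta(\bx-\yy)^2}.
\end{split}
\end{equation}
Since $\sigma$ has no fixed point, $E(x,x')$ never vanishes. So the divisor of $\Omega$ is the inverse image of $2\Sigma-2\Delta$. The first factor of $\Omega$ is symmetric in $x,y$ and equals $1$ for $x=y$, hence it is $1+O((x-y)^2)$. Thus $\Omega$ is symmetric and normalized.

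\begin{proposition}\label{kernel}
Multiplication by $\Omega$ is an isomorphism
$$\phi^*\OO_P(2\Xi)\ \lra\ K_{\tC\times\tC}(2\Delta-2\Sigma).$$
\end{proposition}

\begin{proof}
As $\Omega$ has the right divisor, it suffices to show that its multipliers are inverse to those in \eqref{law}. Move $x$ by a deck transformation with homology class $\sum(l_ja_j+m_jb_j)$. Write $m^\sigma_j:=m_{-j}$, and similarly for $l$. Then $\bx$ increases by $l+\Pi m$, and $\bx'$ by $l^\sigma+\Pi m^\sigma$.

Put $r:=m-m^\sigma$ and $k:=(r_1,\dots,r_n)$, so that $r\cdot\omega=k\cdot\gamma$. By \eqref{periods} we have $r\cdot\Pi r=2\,k\cdot\tau k$, and $\phi(x,y)$ increases by $\tau k$ plus an integer vector.

Apply \eqref{quasi} to the four theta factors of \eqref{Omega} that involve $x$. The signs cancel because $\chi$ is a homomorphism. So $\Omega$ is multiplied by $\ee(Q+L)$, where
\begin{align*}
Q\ &=\ -\tfrac12\,m\cdot\Pi m-\tfrac12\,m^\sigma\cdot\Pi m^\sigma+\tfrac12\,r\cdot\Pi r+m\cdot\Pi m,\\
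L\ &=\ -m\cdot(\bx-\yy')-m^\sigma\cdot(\bx'-\yy)+r\cdot(\bx-\bx')+2m\cdot(\bx-\yy)\\
&=\ (2m-m^\sigma)\cdot(\bx-\yy)-m\cdot(\bx'-\yy').
\end{align*}
Now $m^\sigma\cdot\Pi m^\sigma=m\cdot\Pi m$ and $m\cdot(\bx'-\yy')=m^\sigma\cdot(\bx-\yy)$. Therefore
$$Q\ =\ k\cdot\tau k,\qquad L\ =\ 2r\cdot(\bx-\yy)\ =\ 2k\cdot\phi(x,y),$$
as required. The statement for $y$ follows, since $\Omega$ is symmetric and $\phi$ is antisymmetric.
\end{proof}

An isomorphism \eqref{iso} is unique up to a constant. So the normalized pullback of $s$ is
\begin{equation}\label{B}
B\ =\ \frac{s(\phi(x,y))}{N}\ \Omega(x,y).
\end{equation}
Since $s$ is even and $\phi(\sigma x,\sigma y)=-\phi(x,y)$, the divisor of $B$ is invariant under $\sigma\times\sigma$. A normalized bidifferential on $\tC$ is determined by its divisor, so $B$ itself is invariant. Near $\Delta$, choose the branch of $\phi$ that vanishes on $\Delta$. Then \eqref{B} shows that $\Omega$ also gives an invariant bidifferential near $\Delta$. We obtain two projective structures on $C$:
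$$\beta^P\ =\ [B],\qquad \beta^0\ :=\ [\Omega].$$
The first is the Prym projective structure, which involves no choice. The second depends on the homology basis.

\section{Relative setting}\label{sec3}

We now deform the cover. Two facts are needed: $\beta^0$ varies holomorphically, and the variation of $\tau$ is given by Rauch's formula.

\subsection{Families of projective structures}

Let $T$ be a small polydisk carrying a Kuranishi family $\{C_\xi\}_{\xi\in T}$ of $C$. The cover and the homology basis extend over $T$, and such polydisks are orbifold charts of $R_g$. The forms $\omega,\gamma$ and the matrices $\Pi,\tau$ depend holomorphically on $\xi$.

Take a holomorphic disk in $T$ with parameter $\epsilon$ and tangent vector $v$ at $\epsilon=0$. Trivialize the family smoothly over it, and let $z$ be a local coordinate on the central fibre $C_0$. The $(1,0)$--forms of the fibre over $\epsilon$ are the multiples of $dz+\mu_\epsilon\,d\bar z$, with $\mu_0=0$. The Kodaira--Spencer class of $v$ is represented by $\dot\mu\,d\bar z\otimes\partial_z$, where $\dot\mu:=\partial_\epsilon\mu_\epsilon\vert_{\epsilon=0}$. As in \cite{BGV2}, quadratic differentials are regarded as cotangent vectors through the pairing
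\begin{equation}\label{pairing}
(q\,dz^2)(v)\ =\ \int_{C_0}q\,\dot\mu\ d\bar z\wedge dz .
\end{equation}

A family $\beta$ of projective structures is smooth (respectively, holomorphic) if its coefficient $q(\xi,x)$ is so in holomorphic coordinates $(\xi,x)$ on the total space. By \eqref{pairing}, two smooth families differ by a $(1,0)$--form on $T$. The $(1,1)$--form $\debar\beta$ is $\debar(\beta-\beta')$, where $\beta'$ is any holomorphic family.

\begin{lemma}\label{holo}
The family $\beta^0$ is holomorphic.
\end{lemma}

\begin{proof}
After shrinking $T$, one odd characteristic satisfies $\zeta\neq0$ on all fibres. By the second line of \eqref{Omega}, $(x-y)^2\,\Omega/(dx\,dy)$ is then a quotient of holomorphic functions of $(\xi,x,y)$, and the denominator vanishes identically on no fibre. Near $x=y$ this quotient has no pole on any fibre. So its polar divisor is empty there, and it is holomorphic in $(\xi,x,y)$.
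\end{proof}

\subsection{The variation of the periods}

\begin{lemma}\label{rauch}
For $k\in\Z^n$ we have $d(k\cdot\tau k)=-(k\cdot\gamma)^2$.
\end{lemma}

\begin{proof}
Take a disk as above and lift the trivialization to the covers. The form $k\cdot\gamma$ of the fibre over $\epsilon$ becomes a closed form $\eta_\epsilon=h_\epsilon\,(dz+\mu_\epsilon\,d\bar z)$ on $\tC_0$. Riemann's bilinear relation and \eqref{periods} give
$$\int_{\tC_0}\eta_0\wedge\eta_\epsilon\ =\ \sum_{j=-n}^{n}\Big(\int_{a_j}\eta_0\int_{b_j}\eta_\epsilon-\int_{b_j}\eta_0\int_{a_j}\eta_\epsilon\Big)\ =\ 2\,k\cdot(\tau_\epsilon-\tau_0)k .$$
The form $\eta_0\wedge\eta_\epsilon$ is $\sigma$--invariant, so
$$k\cdot(\tau_\epsilon-\tau_0)k\ =\ \int_{C_0}h_0\,h_\epsilon\,\mu_\epsilon\ dz\wedge d\bar z .$$
Since $\mu_0=0$, the derivative at $\epsilon=0$ is $\int_{C_0}h_0^2\,\dot\mu\,dz\wedge d\bar z$. By \eqref{pairing} this is $-\eta_0^2(v)$.
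\end{proof}

\section{The \texorpdfstring{$\debar$}{dbar}--derivative}\label{sec4}

In this section we compute $\beta^P-\beta^0$ and deduce Theorem \ref{main}. Through $\tau$, the quantities $X_u$ and $N$ of \eqref{defs} are functions on $T$, and the $X_u$ are holomorphic.

\begin{lemma}\label{quad}
Fix a point of $T$. Let $f=\sum_uc_u\theta_u\in H^0(P,2\Xi)$, and let $f_2$ be the quadratic term of the Taylor series of $f$ at $0$. Then, at that point,
$$f_2(\gamma)\ =\ -4\pi\sqrt{-1}\ \sum_uc_u\,dX_u .$$
\end{lemma}

\begin{proof}
By linearity we may take $f=\theta_u$. The series \eqref{cosine} converges locally uniformly in $(\tau,t)$, so it can be differentiated termwise. Expanding the cosines and using Lemma \ref{rauch}, we get
\begin{align*}
f_2(\gamma)\ &=\ -2\pi^2\sum_{k\in u+2\Z^n}\ee\big(\tfrac14\,k\cdot\tau k\big)\,(k\cdot\gamma)^2\\
&=\ 2\pi^2\sum_{k\in u+2\Z^n}\ee\big(\tfrac14\,k\cdot\tau k\big)\,d(k\cdot\tau k)\ =\ -4\pi\sqrt{-1}\ dX_u .\qedhere
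\end{align*}
\end{proof}

\begin{theorem}\label{potential}
On $T$ we have $\beta^P=\beta^0-4\pi\sqrt{-1}\ \partial\log N$.
\end{theorem}

\begin{proof}
Fix a point of $T$, and write $\gamma=h(x)\,dx$ in a local coordinate, with $h$ vector valued. Then $\phi(x,y)=(x-y)h(x)+O((x-y)^2)$. As $s$ is even and $s(0)=N$,
$$\frac{s(\phi(x,y))}{N}\ =\ 1+\frac{s_2(h(x))}{N}\,(x-y)^2+O\big((x-y)^3\big).$$
Multiplication by this function adds $s_2(h(x))/N$ to the coefficient $q$ in \eqref{normalized}. So \eqref{B} and Lemma \ref{quad}, with $c_u=\overline{X_u}$, give
\[
\beta^P-\beta^0\ =\ \frac{s_2(\gamma)}{N}\ =\ -4\pi\sqrt{-1}\ \frac{\sum_u\overline{X_u}\,dX_u}{N}\ =\ -4\pi\sqrt{-1}\ \partial\log N .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{holo} and Theorem \ref{potential}, the family $\beta^P$ is smooth, and on every chart $T$
\begin{equation}\label{final}
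\debar\beta^P\ =\ 4\pi\sqrt{-1}\ \partial\debar\log N\ =\ 8\pi\,\tau^*\,\Theta_{g-1}^*\,\omega_{FS}.
\end{equation}
The map $\tau$ is a local lift of $P_g$. So it only remains to check that $\Theta_{g-1}^*\omega_{FS}$ descends from $\mathbb H_n$ to $A_{g-1}$, a fact first proved in \cite[Section 3]{BV}. By \eqref{reproduce}, for every $\tau\in\mathbb H_n$,
$$\det(4Y)^{1/2}\,N\ =\ \max_{f\neq0}\ |f(0)|^2/\|f\|^2 .$$
The right side depends only on the principally polarized abelian variety. An element of $\operatorname{Sp}(2n,\Z)$ multiplies $\det Y$ by the squared modulus of a nowhere zero holomorphic function. Hence it preserves $\partial\debar\log N$.
\end{proof}

\section{Dependence on the cover}\label{sec5}

This section, which is not needed for Theorem \ref{main}, gives a new proof of the negative answer to \cite[Question 1.1]{BGV2}. We show that $\debar\beta^P$ never vanishes, whereas it would have to vanish at hyperelliptic curves if it came from $M_g$.

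\begin{lemma}\label{nonzero}
The form $\debar\beta^P$ is nonzero at every point of $R_g$.
\end{lemma}

\begin{proof}
Let $\theta$ be Riemann's theta function of $P$. Since $\Xi$ is reduced, there is a point $w$ with $\theta(w)=0$ and $\kappa:=\nabla\theta(w)\neq0$. The function $f(t)=\theta(w+t)\,\theta(w-t)$ satisfies \eqref{law}, so $f=\sum c_u\theta_u$. We have $f(0)=0$ and $f_2(\gamma)=-(\kappa\cdot\gamma)^2\neq0$. By Lemma \ref{quad}, at the given point $\sum c_uX_u=0$ and $\sum c_u\,dX_u\neq0$. Hence $\Theta_{g-1}\circ\tau$ has nonzero differential there. The claim follows from \eqref{final}, because $\omega_{FS}$ is positive.
\end{proof}

\begin{corollary}[{\cite[Section 5]{BGV2}}]\label{depend}
For every $g\geq2$, neither $\debar\beta^P$ nor $\beta^P$ is a pullback from $M_g$.
\end{corollary}

\begin{proof}
Let $C$ be hyperelliptic, with Weierstrass points $p_1,\dots,p_{2g+2}$. Given $i$, choose $j\neq i$ and take the cover defined by the two-torsion bundle $\OO_C(p_i-p_j)$. Its anti-invariant holomorphic forms are the sections of $K_C(p_i-p_j)$. As is well known, $p_i$ is a base point of this bundle, since $H^0(K_C(p_i))=H^0(K_C)$. So all the products $\gamma_a\gamma_b$ vanish doubly at $p_i$. By Lemma \ref{quad}, so do all the $dX_u$.

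By \eqref{final}, $\debar\beta^P$ is a combination of the forms $dX_u\wedge d\overline{X_v}$. Its value at this cover therefore lies in
$$H^0(C,\,2K_C-2p_i)\otimes\overline{H^0(C,\,2K_C)} .$$
Suppose that $\debar\beta^P$ is a pullback from $M_g$. Then this value is the same for all covers of $C$, so it lies in the above space for every $i$. But $2K_C-2\sum_ip_i$ has degree $-8$, so the value is zero. This contradicts Lemma \ref{nonzero}. Finally, if $\beta^P$ were a pullback, then $\debar\beta^P$ would be one too.
\end{proof}

\begin{thebibliography}{ZZZZZ}

\bibitem[Ah]{Ah} L. V. Ahlfors, The complex analytic structure of the space of closed Riemann surfaces, {\it Analytic functions}, 45--66, Princeton University Press, 1960.

\bibitem[BCFG]{BCFG} I. Biswas, E. Colombo, P. Frediani and A. Ghigi, A twisted bidifferential, second fundamental form of Prym map and projective structures, arXiv:2610.28156 (2026).

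\bibitem[BCFP]{BCFP} I. Biswas, E. Colombo, P. Frediani and G. P. Pirola, A Hodge theoretic projective structure on Riemann surfaces, {\it Jour. Math. Pures Appl.} {\bf 149} (2021), 1--27.

\bibitem[BGV1]{BGV1} I. Biswas, A. Ghigi and L. Vai, Theta functions and projective structures, {\it Int. Math. Res. Not.} (2025), no. 1, rnae271.

\bibitem[BGV2]{BGV2} I. Biswas, A. Ghigi and L. Vai, Prym varieties and projective structures on Riemann surfaces, arXiv:2506.02871 (2025).

\bibitem[BR]{BR} I. Biswas and A. K. Raina, Projective structures on a Riemann surface, {\it Int. Math. Res. Not.} (1996), no. 15, 753--768.

\bibitem[BV]{BV} I. Biswas and L. Vai, On the projective structures given by theta, arXiv:2504.15866 (2025).

\bibitem[FR]{FR} H. M. Farkas and H. E. Rauch, Period relations of Schottky type on Riemann surfaces, {\it Ann. of Math.} {\bf 92} (1970), 434--461.

\bibitem[Fa]{Fa} J. D. Fay, {\it Theta functions on Riemann surfaces}, Lecture Notes in Mathematics 352, Springer, 1973.

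\bibitem[Ig]{Ig} J.-I. Igusa, {\it Theta functions}, Grundlehren der mathematischen Wissenschaften 194, Springer, 1972.

\bibitem[Iz]{Iz} E. Izadi, Second order theta divisors on Pryms, {\it Bull. Soc. Math. Fr.} {\bf 127} (1999), 1--23.

\bibitem[Mu]{Mu} D. Mumford, {\it Tata lectures on theta II}, Progress in Mathematics 43, Birkh\"auser, 1984.

\bibitem[ZT]{ZT} P. G. Zograf and L. A. Takhtadzhyan, On the uniformization of Riemann surfaces and on the Weil--Petersson metric on the Teichm\"uller and Schottky spaces, {\it Math. USSR-Sb.} {\bf 60} (1988), 297--313.

\end{thebibliography}

\end{document}
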